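# Uniqueness and Lipschitz stability in diffusive fluorescence ultrasound modulated optical tomography without sign or spectral conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the fluorophore absorption and the quantum efficiency in fluorescence ultrasound modulated optical tomography (fUMOT) from one illumination. We prove that the boundary currents determine both coefficients for all values of the elasto-optical constants, with no sign, smallness or spectral condition. Global Lipschitz stability in $L^2$ holds if and only if the fluorophore absorption is modulated, and finitely many detectors then suffice. Partial boundary data are also treated. Finally, we find the exact range of constants for which the internal functional used in earlier work determines the absorption on its own.

## 1. Introduction

Fluorescence optical tomography locates fluorescent markers in tissue. Light at one frequency excites the markers, they re-emit at a lower frequency, and both signals are recorded at the surface. Multiple scattering makes the inversion very unstable. In fUMOT an acoustic wave perturbs the tissue during the experiment, and the response to this perturbation carries information from the interior.

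We use the diffusive model of Li, Yang and Zhong [13], which rests on the modulation law of [6]. The excitation and emission densities solve

$$
\begin{aligned}
-\nabla\cdot D_x^\epsilon\nabla u_\epsilon+(\sigma^\epsilon_{x,a}+\sigma^\epsilon_{x,f})u_\epsilon&=0&&\text{in }\Omega,& u_\epsilon&=g&&\text{on }\partial\Omega,\\
-\nabla\cdot D_m^\epsilon\nabla w_\epsilon+\sigma^\epsilon_{m,a}w_\epsilon&=\eta\,\sigma^\epsilon_{x,f}u_\epsilon&&\text{in }\Omega,& w_\epsilon&=0&&\text{on }\partial\Omega .
\end{aligned}\tag{1.1}
$$

With $\chi=\cos(\mathbf q\cdot x+\phi)$ and $i\in\{x,m\}$, the modulated coefficients are

$$
D_i^\epsilon=(1+\epsilon\gamma_i\chi)D_i,\qquad \sigma_{i,a}^\epsilon=(1+\epsilon\beta_i\chi)\sigma_{i,a},\qquad \sigma_{x,f}^\epsilon=(1+\epsilon\beta_f\chi)\sigma_{x,f}.
$$

Here $\gamma_i=2n_i-1$, $\beta_i=2n_i+1$ and $\beta_f=2n_f+1$, where $n_x,n_m,n_f$ are the elasto-optical constants. The measurement is the pair of currents

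$$
\Lambda^\epsilon(\mathbf q,\phi)=(D_x^\epsilon\partial_nu_\epsilon,\ D_m^\epsilon\partial_nw_\epsilon)|_\Gamma,\qquad \mathbf q\in\mathbb R^d,\quad \phi\in\{0,\pi/2\},
$$

on an open set $\Gamma\subset\partial\Omega$. The illumination $g$ is fixed and the background $D_x,D_m,\sigma_{x,a},\sigma_{m,a}$ is known. The unknowns are the fluorophore absorption $\sigma_{x,f}$ and the quantum efficiency $\eta$.

In [13], $\Gamma=\partial\Omega$ and two internal functionals $Q$ and $S$ are extracted from $\Lambda^\epsilon$. For $\beta_f\neq0$, the coefficient $\sigma_{x,f}$ is recovered from $Q$ through a semilinear equation, under sign conditions on its coefficients. These conditions fail, for instance, whenever $n_x,n_f\ge1/2$. Then $\eta$ is recovered from $S$, assuming that $0$ is not an eigenvalue of a certain Fredholm operator. The sequel [14] treats the transport regime. For the related bioluminescence problem, [15] treats partial data and assumes an eigenvalue condition in its stability estimate. Bal and Ren [5] showed that data of the form $\sigma u^2$ need not determine $\sigma$. We know of no unconditional result for (1.1).

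We prove the following, using only the terms of order $0$ and $1$ in $\epsilon$ of the same measurement.

1. **Uniqueness** (Theorem 3.1). For all real $n_x,n_m,n_f$, the currents on $\partial\Omega$ determine $(\sigma_{x,f},\eta)$. Outside one line in the space of constants, any neighborhood of a maximum point of $g$ suffices. If $n_x\ne1/2$ and $n_x\neq n_f$, the background absorption $\sigma_{x,a}$ is determined too.
2. **Stability** (Theorem 4.2). A global Lipschitz estimate in $L^2$, with finitely many detectors, holds if and only if $\beta_f\ne0$.
3. **Limits of $Q$ and $S$** (Section 5). The functional $Q$ alone always determines $\sigma_{x,f}$ if and only if $\beta_f=0$ or $\gamma_x\le\beta_f<0$. The eigenvalue hypothesis on $S$ can fail.

Pairing the current with adjoint solutions follows [7, 13, 15]. The use of Cauchy data and unique continuation to restore injectivity in hybrid problems appears in [3, 4]. The difficulty here is that the internal data involve an auxiliary function whose normal derivative is not measured. We recover that derivative from the internal data, using singular solutions and Runge approximation in the spirit of [1, 12].

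Section 2 derives the internal data and reduces both reconstructions to one linear problem. Sections 3 and 4 prove uniqueness and stability. Section 5 examines $Q$ and $S$ alone.

## 2. Internal data

We assume throughout:

- **A-1.** $\Omega\subset\mathbb R^d$, $d=2,3$, is a bounded connected open set with $C^2$ boundary.
- **A-2.** $D_x,D_m$ are Lipschitz, the other coefficients are measurable, and $g\in C^{1,\alpha}(\partial\Omega)$ with $0<\alpha\le 1/2$. For some positive constants $K_0,K_1$,
$$K_0\le D_x,D_m,\sigma_{x,a},\sigma_{m,a},\sigma_{x,f},g\le K_1,\qquad |\eta|\le K_1 .$$
- **A-3.** $\Gamma$ contains a point where $g$ attains its maximum.

A pair $(\sigma_{x,f},\eta)$ satisfying A-2 is called *admissible*. Assumption A-3 is automatic if $\Gamma=\partial\Omega$. In [13], $g$ is $C^1$ and $Q$ is assumed bounded; our regularity of $g$ guarantees that bound. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.

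Let $L=-\nabla\cdot D\nabla+a$ with $D\in\{D_x,D_m\}$ and $K_0\le a\le2K_1$. Let $L^{-1}$ be its inverse with zero Dirichlet data. The following standard facts [10, Chapters 8–9] hold with constants independent of $a$.

- **(E1)** $L^{-1}:L^s\to W^{2,s}$ is bounded for $1<s<\infty$. Moreover $W^{2,7/4}\subset C(\overline\Omega)$, $H^2\subset W^{1,6}$ and $W^{2,6}\subset C^1(\overline\Omega)$.
- **(E2)** If $Lv=0$ with boundary value $h\in C^{1,\alpha}$, then $v$ is bounded in $C^{1,\alpha}(\overline\Omega)$ and $\Delta v$ is bounded. If $0\le h\not\equiv0$, then $v$ has a positive lower bound on each compact subset of $\Omega\cup\{h>0\}$.

We also use two known results.

**Lemma 2.1** (unique continuation [2]). *Let $U$ be open and connected. Let $W\in H^2(U;\mathbb R^k)$ satisfy $|\Delta W|\le c(x)(|W|+|\nabla W|)$, with $c$ locally bounded. If $W$ vanishes on a nonempty open set, then $W=0$.*

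Extension by zero gives the same conclusion when $W=\partial_nW=0$ on an open piece of $\partial\Omega$ adjacent to $U$, near which $c$ is bounded.

**Lemma 2.2** (Carleman estimate [9, 11]). *Let $O$ be a ball and $y\notin\overline O$. For $\mu$ large enough, put $\varphi=e^{-\mu|x-y|^2}$ and $\|f\|_\lambda=\|e^{\lambda\varphi}f\|_{L^2(O)}$. Then for all large $\lambda$,*

$$\lambda^{3/2}\|r\|_\lambda+\lambda^{1/2}\|\nabla r\|_\lambda\le C\big(\|f_0\|_\lambda+\lambda\|f_1\|_\lambda\big)$$

*whenever $r\in H^1$ and $f_0,f_1\in L^2$ are compactly supported in $O$ and $\Delta r=f_0+\nabla\cdot f_1$.*

A *detector* is a function $h\in C_c^2(\Gamma)$. Its reading is $R_h^\epsilon=\int_\Gamma\Lambda^\epsilon h\,ds\in\mathbb R^2$, and we put $\dot R_h=\partial_\epsilon R_h^\epsilon|_{\epsilon=0}$. For two media, labeled $1$ and $2$, the misfit is

$$\mathcal D(h)=|R^0_{h,1}-R^0_{h,2}|+\|\dot R_{h,1}-\dot R_{h,2}\|_{L^2(\mathbb R^d\times\{0,\pi/2\})}.$$

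Let $L_x,L_m$ be the operators in (1.1) at $\epsilon=0$, and let $u,w$ be the corresponding solutions. Put $\rho_x=\beta_x\sigma_{x,a}+\beta_f\sigma_{x,f}$. Let $\psi_h$ and $v_h$ solve $L_x\psi_h=0$ and $L_mv_h=0$ with boundary value $h$, and put $p_h=L_x^{-1}(\eta\sigma_{x,f}v_h)$. By Green's formula, the two components of $R_h^\epsilon$ are

$$\int_\Omega D_x^\epsilon\nabla u_\epsilon\cdot\nabla\psi_h+(\sigma^\epsilon_{x,a}+\sigma^\epsilon_{x,f})u_\epsilon\psi_h,\qquad 
\int_\Omega D_m^\epsilon\nabla w_\epsilon\cdot\nabla v_h+(\sigma^\epsilon_{m,a}w_\epsilon-\eta\sigma^\epsilon_{x,f}u_\epsilon)v_h .$$

Differentiate at $\epsilon=0$. The derivatives $\dot u,\dot w$ lie in $H_0^1$, so their only contribution is $-\int\eta\sigma_{x,f}v_h\dot u$. Testing the equation for $\dot u$ with $p_h$ turns this term into $\int\chi(\gamma_xD_x\nabla u\cdot\nabla p_h+\rho_xup_h)$. Hence $\dot R_h=\int_\Omega\chi\,(H_h,S_h)\,dx$, where

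$$
\begin{aligned}
H_h&=\gamma_xD_x\nabla u\cdot\nabla\psi_h+\rho_xu\psi_h,\\
S_h&=\gamma_mD_m\nabla w\cdot\nabla v_h+(\beta_m\sigma_{m,a}w-\beta_f\eta\sigma_{x,f}u)v_h+\gamma_xD_x\nabla u\cdot\nabla p_h+\rho_xup_h .
\end{aligned}
$$

By Plancherel's theorem, $\mathcal D(h)$ is comparable to

$$|R^0_{h,1}-R^0_{h,2}|+\|H_{h,1}-H_{h,2}\|+\|S_{h,1}-S_{h,2}\|.$$

The data of [13] are $Q=H_g$ and $S=S_h$ for one positive $h$.

We now introduce the linear problem. Let $L=-\nabla\cdot D\nabla+a$ and $M=-\nabla\cdot\tilde D\nabla+\tilde a$ be operators as above. Let $\rho,\tilde\rho\in L^\infty$ and $\gamma,\tilde\gamma,\beta\in\mathbb R$. Let $Lu=0$ with $u|_{\partial\Omega}=g$, and $Mv_h=0$ with $v_h|_{\partial\Omega}=h$. For $F\in L^2$ put $w=M^{-1}(Fu)$, $p_h=L^{-1}(Fv_h)$ and

$$
\begin{aligned}
\mathcal A_hF&=\tilde\gamma\tilde D\nabla w\cdot\nabla v_h+(\tilde\rho w-\beta Fu)v_h+\gamma D\nabla u\cdot\nabla p_h+\rho up_h,\\
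\mathcal B_hF&=\int_\Gamma\tilde D\,\partial_nw\,h\,ds=-\int_\Omega Fuv_h .
\end{aligned}\tag{2.1}
$$

**Lemma 2.3.**

*(i) Take $L=L_x$, $M=L_m$, $(\gamma,\tilde\gamma,\beta)=(\gamma_x,\gamma_m,\beta_f)$, $(\rho,\tilde\rho)=(\rho_x,\beta_m\sigma_{m,a})$ and $F=\eta\sigma_{x,f}$. Then $\mathcal A_hF=S_h$, and $\mathcal B_hF$ is the second component of $R_h^0$.*

*(ii) Given two media, take $L=L_{x,1}$, $M=L_{x,2}$, $(\gamma,\tilde\gamma,\beta)=(\gamma_x,\gamma_x,\beta_f)$, $(\rho,\tilde\rho)=(\rho_{x,1},\rho_{x,2})$ and $F=\tilde a-a=\sigma_{x,f,2}-\sigma_{x,f,1}$. Then $\mathcal A_hF=H_{h,1}-H_{h,2}$, and $\mathcal B_hF$ is the first component of $R^0_{h,1}-R^0_{h,2}$.*

*Proof.* Part (i) is the definition. In (ii) we have $u=u_1$, $v_h=\psi_{h,2}$, $w=u_1-u_2$ and $p_h=\psi_{h,1}-\psi_{h,2}$. Therefore

$$H_{h,1}-H_{h,2}=\gamma D\nabla w\cdot\nabla v_h+(\rho u_1-\tilde\rho u_2)v_h+\gamma D\nabla u\cdot\nabla p_h+\rho up_h. \tag{2.2}$$

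It remains to note that $\rho u_1-\tilde\rho u_2=\tilde\rho w-\beta Fu$. ∎

## 3. Reconstruction of $\sigma_{x,f}$ and $\eta$: uniqueness

**Theorem 3.1.** *Let $n_x,n_m,n_f$ be arbitrary. If $\beta_f=\gamma_m=0\ne\gamma_x$, assume that $\Gamma=\partial\Omega$. Then two admissible pairs with $\mathcal D(h)=0$ for every detector $h$ coincide.*

*If $\gamma_x\ne0$ and $\beta_x\ne\beta_f$, this remains true when $\sigma_{x,a}$ is also unknown, and $\sigma_{x,a}$ is determined as well.*

The theorem follows from a statement about (2.1).

**Proposition 3.2.** *Let $F\in L^\infty$ satisfy $\mathcal A_hF=0$ and $\mathcal B_hF=0$ for every detector $h$. Then $F=0$ in each of the following cases.*

1. *$\beta\neq0$.*
2. *$\beta=0$, with $\rho\ge K_0$ if $\gamma=0$, and one of the following holds:*
   - *(2a) $\tilde\gamma\ne0$;*
   - *(2b) $\gamma=\tilde\gamma=0$ and $\tilde\rho\ge0$;*
   - *(2c) $\tilde\gamma=0\ne\gamma$ and $\Gamma=\partial\Omega$.*

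*If $\gamma\tilde\gamma\ne0$, the conclusion still holds when the factor $\tilde\rho w-\beta Fu$ in (2.1) is replaced by any bounded function independent of $h$.*

Under these hypotheses, $w$ and $p_h$ belong to $W^{2,6}\subset C^1(\overline\Omega)$, and $\partial_nw=0$ on $\Gamma$. Our first aim is the same vanishing for $\partial_np_h$. Write $J_h=(v_h,\nabla v_h)$.

**Lemma 3.3.** *Let $x_k\to x_0$ in $\overline\Omega$ and let $c_k\in\mathbb R^{1+d}$. Suppose that $\ell(h)=\lim_kc_k\cdot J_h(x_k)$ exists for every detector $h$, and that one of the following holds.*

*(i) $x_0\in\Gamma$ and $|\ell(h)|\le C\|v_h\|_{L^6(\Omega)}$.*

*(ii) $U\subset\Omega$ is open and connected and contains $B\cap\Omega$ for some ball $B$ centered on $\Gamma$. The point $x_0\in\Omega\setminus U$ lies on the boundary of a ball contained in $U$, and $|\ell(h)|\le C\|v_h\|_{L^2(\Omega\setminus U)}$.*

*Then $c_k\to0$, and hence $\ell=0$.*

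*Proof.* Otherwise, along a subsequence, $c_k/|c_k|\to c\neq0$ and $1/|c_k|\to t<\infty$. Then $c\cdot J_h(x_0)=t\ell(h)$ obeys the bound in (i) or (ii). We construct solutions that violate this bound.

Write $c=(c',c'')\in\mathbb R\times\mathbb R^d$. Let $e$ be the outer unit normal at $x_0$ in case (i), and the unit vector pointing to the center of the touching ball in case (ii). Let $\Phi$ be the fundamental solution of $\Delta$. Choose a derivative $V$ of $\Phi(\cdot-e)$, of order at least two, such that $c''\cdot\nabla V(0)\ne0$ if $c''\ne0$, and $V(0)\ne0$ if $c''=0$. Such a derivative exists, since otherwise $c''\cdot\nabla\Phi$, respectively $\Phi$, would be affine near $-e$. Modify $V$ inside $B(e,1/2)$ to make it smooth. Then $|V|+|\nabla V|\le C(1+|x|)^{-d}$.

Put $V_\delta=V((\cdot-x_0)/\delta)$ and $B_\delta=B(x_0+\delta e,\delta/2)$. Fix a cutoff $\zeta$ equal to $1$ near $x_0$. We require its support to meet $\partial\Omega$ only within $\Gamma$ in case (i), and not at all in case (ii). Define

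$$f_\delta=M(\zeta V_\delta)+\zeta\tilde D\Delta V_\delta,\qquad z_\delta=\zeta V_\delta-M^{-1}f_\delta .$$

Then $Mz_\delta$ is supported in $\overline{B_\delta}$. Since $|f_\delta|\le C(|V_\delta|+|\nabla V_\delta|)$, we have $\|f_\delta\|_{L^s}\le C\delta^{d/s-1}$ for $s>1$. Applying (E1) with $s=7/4$ and $s=6$ gives

$$\|M^{-1}f_\delta\|_{L^\infty}=o(1),\qquad \|\nabla M^{-1}f_\delta\|_{L^\infty}=o(\delta^{-1}).$$

Thus $\|z_\delta\|_{L^6}\to0$, whereas $c\cdot(z_\delta,\nabla z_\delta)(x_0)$ stays away from zero.

In case (i), $\overline{B_\delta}$ misses $\Omega$ for small $\delta$. So $z_\delta=v_h$ for the detector $h=\zeta V_\delta|_{\partial\Omega}$, which is a contradiction.

In case (ii), $\overline{B_\delta}\subset U$ and $z_\delta\in H^1_0(\Omega)$. Choose a connected open set $U'\subset U$ with $x_0\notin\overline{U'}$ that contains $\overline{B_\delta}$ and $B'\cap\Omega$, for a small ball $B'$ centered on $\Gamma$. We claim that $z_\delta$ is a limit of functions $v_h$ in $L^2(\Omega\setminus U')$.

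Indeed, let $f\in L^2(\Omega)$ vanish in $U'$ and be orthogonal to every $v_h$. By Green's formula, $M^{-1}f$ has zero Cauchy data on $\Gamma$, so it vanishes in $U'$ by Lemma 2.1. Hence $\int fz_\delta=\int(M^{-1}f)Mz_\delta=0$, which proves the claim.

By interior estimates, the convergence also holds in $C^1$ near $x_0$. The bound in (ii) therefore passes to $z_\delta$, again a contradiction. ∎

**Lemma 3.4.** *Under the hypotheses of Proposition 3.2, there is a nonempty open set $\Gamma_0\subset\Gamma$ on which $\partial_np_h=0$ for every $h$. If $\gamma\ne0$, one can take $\Gamma_0=\{y\in\Gamma:\partial_nu(y)\ne0\}$.*

*Proof.* Use $\mathcal A_hF=0$ for a countable dense set of detectors, and the continuity of $h\mapsto(v_h,p_h)$ into $C^1$. This gives a null set $\mathcal N$ and vectors $c(x)$, both independent of $h$, such that

$$\gamma D\nabla u\cdot\nabla p_h+\rho up_h=c(x)\cdot J_h(x)\qquad(x\in\Omega\setminus\mathcal N).\tag{3.1}$$

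By (E1) we also have $\|p_h\|_{C^1}\le C\|v_h\|_{L^6}$.

*Suppose $\gamma\neq0$.* As $x\to y\in\Gamma$, the left side of (3.1) tends to $\gamma D\,\partial_nu\,\partial_np_h(y)$, because $p_h=0$ on $\partial\Omega$. This limit is zero by Lemma 3.3(i). The stated set $\Gamma_0$ is nonempty, since Hopf's lemma gives $\partial_nu>0$ at the maximum point in A-3.

*Suppose $\gamma=0$.* On $E=\{x\in\Omega\setminus\mathcal N:\rho(x)\ne0\}$, equation (3.1) gives $p_h=\hat c(x)\cdot J_h(x)$. If $\Gamma\subset\overline E$, let $x\to y\in\Gamma$ within $E$. Then $p_h(x)/\operatorname{dist}(x,\partial\Omega)\to-\partial_np_h(y)$, and Lemma 3.3(i) shows that $\Gamma_0=\Gamma$ works.

Otherwise $\rho=0$ a.e. near some point $y\in\Gamma\setminus\overline E$, so we are in Case (1). Let $U$ be the component of $\Omega\setminus\overline E$ adjacent to $y$. Take $h\ge0$ with $h(y)>0$. In $U$ we have

$$\beta Fuv_h=\tilde\gamma\tilde D\nabla w\cdot\nabla v_h+\tilde\rho wv_h,$$

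so $|\Delta w|\le Cv_h^{-1}(|w|+|\nabla w|)$. Lemma 2.1 gives $w=0$, and hence $F=0$, in $U$.

It follows that $\|p_h\|_{L^\infty}\le C\|v_h\|_{L^2(\Omega\setminus U)}$ for every $h$. Since $\partial U\cap\Omega\subset\overline E$, Lemma 3.3(ii) gives $p_h(x_0)=0$ at each $x_0\in\partial U\cap\Omega$ touched by a ball in $U$. Such points are dense in $\partial U\cap\Omega$: take a point of $\partial U$ nearest to a nearby point of $U$. So $p_h=0$ on all of $\partial U$. As $Lp_h=0$ in $U$, the maximum principle gives $p_h=0$ in $U$. Thus $\partial_np_h=0$ near $y$. ∎

### 3.1. Case (1): $\beta\neq0$

*Proof of Proposition 3.2 in Case (1).* Take $h\ge0$ positive at a point of $\Gamma_0$, and put $W=(w,p_h)$. The equation $\mathcal A_hF=0$ gives

$$|F|\le Cv_h^{-1}(|W|+|\nabla W|).$$

The equations for $w$ and $p_h$ give $|\Delta W|\le C(|F|+|W|+|\nabla W|)$. Since $W$ has zero Cauchy data on $\Gamma_0$, Lemma 2.1 yields $W=0$. Hence $F=0$. ∎

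### 3.2. Case (2): $\beta=0$

Now the data do not bound $F$ pointwise, so we eliminate $F$ instead. Let $\mathcal K\subset\overline\Omega$ be the closure of the set where $w$ or some $p_h$ is nonzero.

**Lemma 3.5.** *Let $x_0\in\Omega\cup\Gamma_0$ lie on the boundary of an open ball disjoint from $\mathcal K$, with normal $\nu$ at $x_0$. In case (2c), assume that $\nabla u(x_0)\cdot\nu\ne0$. Then $x_0\notin\mathcal K$.*

*Proof.* Put $\kappa=\tilde D/(Du)$ and $r_h=p_h-\kappa v_hw$, and define

$$G_h=D\nabla p_h-\tilde D\frac{v_h}u\nabla w+\tilde Dw\nabla\frac{v_h}u .$$

The terms containing $F$ cancel in the divergence:

$$\nabla\cdot G_h=ap_h+w\Big(\nabla\cdot\tilde D\nabla\frac{v_h}u-\tilde a\frac{v_h}u\Big).$$

The factor multiplying $w$ is bounded by (E2). Also $\nabla r_h=G_h/D+f_1$ with $|f_1|\le C|w|$. Therefore

$$\Delta r_h=f_0+\nabla\cdot f_1,\qquad |f_0|\le C(|w|+|r_h|+|\nabla r_h|),\qquad|f_1|\le C|w|.\tag{3.2}$$

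Since $G_h$ is continuous and vanishes on $\Gamma_0$, (3.2) remains valid across $\Gamma_0$ for the extensions by zero.

Choose a detector $h_0$ such that $v_0=v_{h_0}$ is positive at $x_0$. In case (2a), choose also $h_1$ such that $v_1=v_{h_1}$ satisfies $(v_0\nabla v_1-v_1\nabla v_0)(x_0)\cdot\nu\ne0$. This is possible by Lemma 3.3, applied with $U=\Omega\setminus\{x_0\}$ if $x_0\in\Omega$. Let $r=(r_{h_0},r_{h_1})$ in case (2a), and $r=r_{h_0}$ otherwise.

Substitute $p_h=\kappa v_hw+r_h$ into $v_0\mathcal A_{h_1}F-v_1\mathcal A_{h_0}F=0$ in case (2a), and into $\mathcal A_{h_0}F=0$ in case (2c). We obtain

$$|Z\cdot\nabla w|\le C(|w|+|r|+|\nabla r|),\qquad 
Z=\begin{cases}\tilde\gamma\tilde D(v_0\nabla v_1-v_1\nabla v_0)&\text{in (2a)},\\ \gamma\tilde Dv_0\nabla u/u&\text{in (2c)}.\end{cases}\tag{3.3}$$

The field $Z$ is continuous, has bounded divergence, and satisfies $Z(x_0)\cdot\nu\ne0$. In case (2b), the equation $\mathcal A_{h_0}F=0$ reads $(\tilde\rho+\rho\tilde D/D)v_0w=-\rho ur$. So $|w|\le C|r|$ near $x_0$.

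Shrink the given ball, keeping $x_0$ on its boundary, so that its closure meets $\mathcal K$ at most in $x_0$. Let $y$ be its center. Let $O$ be a small ball about $x_0$, let $\varphi$ be as in Lemma 2.2, and let $\zeta\in C_c^\infty(O)$ equal $1$ near $x_0$. On $\mathcal K\cap\operatorname{supp}\nabla\zeta$ we have $\varphi\le\varphi(x_0)-c_0$ for some $c_0>0$. So all terms involving derivatives of $\zeta$ are bounded by $C\mathcal E$, where $\mathcal E=\lambda e^{\lambda(\varphi(x_0)-c_0)}$. By (3.2) and Lemma 2.2, for large $\lambda$,

$$\lambda^{3/2}\|\zeta r\|_\lambda+\lambda^{1/2}\|\nabla(\zeta r)\|_\lambda\le C\lambda\|\zeta w\|_\lambda+C\mathcal E.\tag{3.4}$$

In cases (2a) and (2c), $Z\cdot\nabla\varphi$ stays away from zero on $O\cap\Omega$. Integration by parts gives

$$\int_\Omega e^{2\lambda\varphi}\zeta w\,Z\cdot\nabla(\zeta w)=-\int_\Omega\big(\lambda Z\cdot\nabla\varphi+\tfrac12\nabla\cdot Z\big)e^{2\lambda\varphi}(\zeta w)^2.$$

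Together with (3.3) and (3.4), this yields

$$\lambda\|\zeta w\|_\lambda\le C\|Z\cdot\nabla(\zeta w)\|_\lambda\le C\lambda^{1/2}\|\zeta w\|_\lambda+C\mathcal E.$$

In case (2b), (3.4) gives $\|\zeta w\|_\lambda\le C\lambda^{-1/2}\|\zeta w\|_\lambda+C\mathcal E$.

In all cases $\|\zeta w\|_\lambda\le C\mathcal E$ for large $\lambda$. Letting $\lambda\to\infty$ shows that $w=0$ in a ball about $x_0$. In that ball $F=0$, so $Lp_h=0$ there for every $h$. By Lemma 2.1, each $p_h$ vanishes there too. ∎

*Proof of Proposition 3.2 in Case (2).* Lemma 3.5, applied to exterior balls, shows that $\mathcal K\cap\Gamma_0=\emptyset$. In cases (2a) and (2b), a nonempty $\mathcal K$ would have a boundary point in $\Omega$, because $\Omega$ is connected. It would then have a point in $\Omega$ touched by a ball disjoint from $\mathcal K$, contrary to Lemma 3.5. So $w=0$ and $F=0$.

The argument for (2a) never uses the factor multiplying $v_h$ in (2.1), and neither does Lemma 3.4 when $\gamma\neq0$. This proves the last assertion of the proposition.

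In case (2c) we know two things:

- $\partial_nu=0$ on $\mathcal K\cap\partial\Omega$;
- $\nabla u$ is tangent to every ball that touches $\mathcal K$ from outside at a point of $\Omega$.

We deduce that $|\mathcal K|=0$ by a flux version of Bony's invariance argument [8]. Assume $\mathcal K\neq\emptyset$, let $d_{\mathcal K}=\operatorname{dist}(\cdot,\mathcal K)$, and put

$$\xi_k=\min\{1,(\log\log(1/d_{\mathcal K})-k)_+\},$$

with $\xi_k=1$ on $\mathcal K$ and $\xi_k=0$ where $d_{\mathcal K}\ge1/e$. These Lipschitz functions converge pointwise to $1_{\mathcal K}$. Their gradients live on the disjoint sets $A_k=\{k<\log\log(1/d_{\mathcal K})<k+1\}\cap\Omega$, so $|A_k|\to0$.

Let $\theta$ be Lipschitz with compact support in $\Omega$. Let $x\in A_k\cap\operatorname{supp}\theta$ be a point where $d_{\mathcal K}$ is differentiable, and let $x'$ be its nearest point in $\mathcal K$. For large $k$ we have $x'\in\Omega$, and so $\nabla u(x')\cdot\nabla d_{\mathcal K}(x)=0$. Since $\Delta u$ is bounded, $\nabla u$ is locally log-Lipschitz. Therefore

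$$|\nabla u\cdot\nabla\xi_k|(x)\le\frac{|\nabla u(x)-\nabla u(x')|}{d_{\mathcal K}\log(1/d_{\mathcal K})}\le C .$$

Testing $Lu=0$ with $\theta\xi_k$ and letting $k\to\infty$ gives

$$\int_{\mathcal K}au\,\theta=-\int_{\mathcal K}D\nabla u\cdot\nabla\theta .$$

Now take $\theta=\min\{1,(\operatorname{dist}(\cdot,\partial\Omega)/t-1)_+\}$ and let $t\to0$. The right side tends to zero, because $u\in C^1(\overline\Omega)$ and $\partial_nu=0$ on $\mathcal K\cap\partial\Omega$. Since $au>0$, we get $|\mathcal K|=0$. Hence $w=0$ and $F=0$. ∎

*Proof of Theorem 3.1.* Note that $\gamma_x=0$ implies $\beta_x=2$, and $\gamma_m=0$ implies $\beta_m=2$. So the positivity requirements in Case (2) hold whenever $\beta_f=0$.

Lemma 2.3(ii) and Proposition 3.2 give $\sigma_{x,f,1}=\sigma_{x,f,2}$. Case (2c) does not occur here, since $\gamma=\tilde\gamma$. Next, Lemma 2.3(i) and Proposition 3.2, with $F=(\eta_1-\eta_2)\sigma_{x,f}$, give $\eta_1=\eta_2$.

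If $\sigma_{x,a}$ is unknown, (2.2) still holds with $F=\tilde a-a$. For $\gamma_x\ne0$, the last assertion of Proposition 3.2 gives $F=0$, and then (2.2) gives $\rho_{x,1}=\rho_{x,2}$. So both $\sigma_{x,a}+\sigma_{x,f}$ and $\beta_x\sigma_{x,a}+\beta_f\sigma_{x,f}$ are determined. These determine $\sigma_{x,a}$ and $\sigma_{x,f}$ when $\beta_x\ne\beta_f$, and $\eta$ follows as before. ∎

## 4. Reconstruction of $\sigma_{x,f}$ and $\eta$: stability

Fix a compact set $\Sigma\subset\Omega\cup\Gamma$. If $\Gamma=\partial\Omega$, one may take $\Sigma=\overline\Omega$. Let $h_0,h_1,\dots$ be detectors that are dense in $C_c^2(\Gamma)$ for the $C^2$ norm. We require $0\le h_0\not\equiv0$ and $h_0>0$ on $\Sigma\cap\partial\Omega$.

The following estimate is obtained by the usual compactness and uniqueness argument. It is uniform in the rough coefficients because Case (1) allows arbitrary bounded $\rho$ and $\tilde\rho$.

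**Lemma 4.1.** *Fix $D,\tilde D,\gamma,\tilde\gamma$, $\beta\ne0$ and $K_2>0$. There are $N$ and $C$ such that*

$$\|F\|\le C\sum_{j=0}^N\big(\|\mathcal A_{h_j}F\|+|\mathcal B_{h_j}F|\big)$$

*for all $K_0\le a,\tilde a\le2K_1$, all $|\rho|,|\tilde\rho|\le K_2$, and all $F\in L^2$ vanishing outside $\Sigma$.*

*Proof.* Otherwise, for each $k$ there are coefficients $a_k,\tilde a_k,\rho_k,\tilde\rho_k$ and a function $F_k$ with $\|F_k\|=1$ for which the sum over $j\le k$ is at most $1/k$. Along a subsequence, the coefficients converge weak-$*$ in $L^\infty$ and $F_k\rightharpoonup F$ in $L^2$.

By (E1), (E2) and a diagonal argument, $u_k$ and $v_{h_j,k}$ converge in $C^1(\overline\Omega)$, while $w_k$ and $p_{h_j,k}$ converge in $H^1$. Every product in the equations and in (2.1) has at most one weakly convergent factor. So the limits solve the problem with the limiting coefficients, and $\mathcal A_{h_j}F=0=\mathcal B_{h_j}F$ for all $j$. By density, this holds for every detector.

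By (E2), $u_kv_{h_0,k}$ is bounded below on $\Sigma$, uniformly in $k$. Thus, with $W_k=(w_k,p_{h_0,k})$ and the $k$th coefficients,

$$|F_k|\le C\big(|\mathcal A_{h_0}F_k|+|W_k|+|\nabla W_k|\big)\quad\text{in }\Omega.\tag{4.1}$$

In the same way, $|F|\le C(|W|+|\nabla W|)$ for the limit. By (E1), this gives first $F\in L^6$ and then $F\in L^\infty$. Proposition 3.2 now shows that $F=0$. Hence $W_k\to0$ in $H^1$, and (4.1) gives $\|F_k\|\to0$, a contradiction. ∎

**Theorem 4.2.** *Let $\beta_f\ne0$. There are $N$ and $C$ such that any two admissible pairs that agree outside $\Sigma$ satisfy*

$$\|\sigma_{x,f,1}-\sigma_{x,f,2}\|+\|\eta_1-\eta_2\|\le C\sum_{j=0}^N\mathcal D(h_j).\tag{4.2}$$

*The constants do not depend on the pairs. If $\beta_f=0$ and $|\Sigma|>0$, no such estimate holds, even with another modulus of continuity on the right.*

*Proof.* Write $\sigma_i=\sigma_{x,f,i}$. Lemmas 2.3(ii) and 4.1 give the bound for $\sigma_1-\sigma_2$.

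Let $F_i=\eta_i\sigma_i$, and let $\mathcal A_h^{i},\mathcal B_h^{i}$ be the operators of Lemma 2.3(i) built with $\sigma_i$. Keep the bounded source $F_2$ fixed and replace $\sigma_2$ by $\sigma_1$. This changes $\rho$ by $O(\|\sigma_1-\sigma_2\|)$ in $L^2$. By (E1), it changes $u$, $w$ and $p_h$ by $O(\|\sigma_1-\sigma_2\|)$ in $H^1$. These three functions and $v_h$ are uniformly bounded in $C^1$. Hence

$$\|\mathcal A^1_h(F_1-F_2)\|+|\mathcal B^1_h(F_1-F_2)|\le C\,\mathcal D(h)+C_h\|\sigma_1-\sigma_2\| .$$

Lemma 4.1 now bounds $\|F_1-F_2\|$. Since

$$\sigma_1(\eta_1-\eta_2)=F_1-F_2-\eta_2(\sigma_1-\sigma_2)$$

and $\sigma_1\ge K_0$, we obtain (4.2).

Now let $\beta_f=0$. Fix $\sigma_{x,f}$, and compare $\eta=K_1/2$ with $\eta_k=\eta\,(1+1_\Sigma\cos kx_1)$. The differences tend to zero weakly but not in norm. For $\beta=0$, the operators $\mathcal A_h$ and $\mathcal B_h$ are compact on $L^2$ by (E1). So $\mathcal D(h)\to0$ for every $h$. ∎

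## 5. Reconstruction from $Q$ and $S$ alone

We now ask when the functional

$$Q=\gamma_xD_x|\nabla u|^2+(\beta_x\sigma_{x,a}+\beta_f\sigma_{x,f})u^2$$

suffices by itself.

**Theorem 5.1.** *Fix $n_x$ and $n_f$. The functional $Q$ determines $\sigma_{x,f}$ for all domains, backgrounds and illuminations allowed by A-1 and A-2 (with any $K_0,K_1$) if and only if*

$$\beta_f=0\qquad\text{or}\qquad\gamma_x\le\beta_f<0 .$$

*In the second case, $\|\sigma_{x,f,1}-\sigma_{x,f,2}\|\le C\|Q_1-Q_2\|$ for all admissible coefficients.*

*Proof.* Write $D=D_x$. Eliminating $\sigma_{x,f}$ by the equation for $u$ shows that $Q$ is quadratic in $u$:

$$Q=\beta_fu\nabla\cdot D\nabla u+\gamma_xD|\nabla u|^2+(\beta_x-\beta_f)\sigma_{x,a}u^2 .$$

Put $\bar u=(u_1+u_2)/2$ and $z=u_1-u_2$. Then $\nabla\cdot D\nabla\bar u=(\sigma_{x,a}+\bar\sigma)\bar u$, where

$$\bar\sigma=\frac{\sigma_{x,f,1}u_1+\sigma_{x,f,2}u_2}{u_1+u_2}\ge K_0.$$

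Polarization gives the exact identity

$$Q_1-Q_2=\beta_f(\bar u\nabla\cdot D\nabla z+z\nabla\cdot D\nabla\bar u)+2\gamma_xD\nabla\bar u\cdot\nabla z+2(\beta_x-\beta_f)\sigma_{x,a}\bar uz.\tag{5.1}$$

*The case $\beta_f=0$.* Suppose $Q_1=Q_2$. If $\beta_x\ne0$, then (5.1) gives $|z|\le C|\nabla z|$ a.e., and hence everywhere. So $z$ vanishes at its interior extrema, and $z=0$. If $\beta_x=0$, then $\gamma_x=-2$ and

$$0=\int zD\nabla\bar u\cdot\nabla z=-\frac12\int(\sigma_{x,a}+\bar\sigma)\bar uz^2.$$

Again $z=0$. In both cases the equation for $u$ determines $\sigma_{x,f}$.

*Sufficiency when $\beta_f\neq0$.* Put $\tau=\gamma_x/\beta_f$, $\omega=\bar u^{2-2\tau}$ and $z=\bar u^{1-2\tau}y$. This substitution removes the terms containing $|\nabla\bar u|^2$ from (5.1). Using $\beta_x-\gamma_x=2$, we find

$$\frac{Q_1-Q_2}{\beta_f}=\nabla\cdot(D\omega\nabla y)-b\,\omega y,\qquad b=2(\tau-1)\bar\sigma-\frac{4\sigma_{x,a}}{\beta_f}.\tag{5.2}$$

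If $\gamma_x\le\beta_f<0$, then $\tau\ge1$ and $b>0$. Testing (5.2) with $y\in H^1_0$ gives $\|z\|_{H^1}\le C\|Q_1-Q_2\|$. The definition of $Q$ and (E2) then bound $\|\sigma_{x,f,1}-\sigma_{x,f,2}\|$.

*Necessity.* The remaining cases are $\tau<1$, and $\tau\ge1$ with $\beta_f>0$. We extend the construction of [5]. Take

$$D=1,\qquad \bar u=\cosh x_1,\qquad \sigma_{x,a}=s\in(0,1),\qquad \bar\sigma=1-s.$$

With $k=1-\tau$, we have $\omega=\cosh^{2k}x_1$ and $-b=2k(1-s)+4s/\beta_f$. For $m>\max(k,0)$, the function $y_1=\cosh^{-m}x_1$ satisfies

$$\frac{\int_{\mathbb R}\omega\,(y_1')^2}{\int_{\mathbb R}\omega\,y_1^2}=\frac{m^2}{2(m-k)+1}.$$

This follows by integrating the derivative of $\tanh x_1\cosh^{2k-2m}x_1$ over $\mathbb R$. We can make the quotient smaller than $-b$ as follows.

- If $k>0$, take $m=2k$, so that the quotient is less than $2k$, and take $s$ small.
- If $k\le0$ and $\beta_f>0$, take $s$ close to $1$, so that $-b>0$, and take $m$ small.

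Multiplying $y_1$ by slowly varying cutoffs shows that the lowest Dirichlet eigenvalue of $-\omega^{-1}\nabla\cdot\omega\nabla+b$ on the ball $B(0,R)$ is negative for large $R$. This eigenvalue is positive for small $R$ and continuous in $R$. Hence it vanishes on some ball $\Omega$, with an eigenfunction $y\in C^\infty(\overline\Omega)$.

For small $t>0$ put

$$u_\pm=\bar u\pm t\bar u^{1-2\tau}y,\qquad \sigma_\pm=\Delta u_\pm/u_\pm-s.$$

The coefficients $\sigma_\pm$ are smooth and close to $1-s>0$. They are distinct, because $u_+\ne u_-$ have the same boundary values. By (5.2), they give the same $Q$. ∎

**Remark 5.2.** For every $\beta_f\ne0$, (5.1) and Lemma 2.1 show that $Q$ together with the unmodulated excitation current on any nonempty open part of $\partial\Omega$ determines $\sigma_{x,f}$.

**Remark 5.3.** The eigenvalue hypothesis of [13, Section 6] can fail. Take $n_x=n_m=n_f=1/2$, $D_x=D_m=1$ and $h=g=1$. Let $\sigma_{x,a}+\sigma_{x,f}=\sigma_{m,a}=\lambda_1$, the first Dirichlet eigenvalue of $-\Delta$. Then $v_h=u$ and $p_h=w$, so

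$$S=2u(\Delta w+\lambda_1w).$$

If $w$ is the first eigenfunction, then $\eta=2\lambda_1w/(\sigma_{x,f}u)$ is a nonzero element of the kernel of $\eta\mapsto S$.

## 6. Conclusion

For every choice of the elasto-optical constants, the boundary currents of one illumination determine $\sigma_{x,f}$ and $\eta$. The inverse map is globally Lipschitz exactly when $\beta_f\ne0$. The sign and spectral conditions of [13] are therefore unnecessary for the measurement $\Lambda^\epsilon$, although they cannot simply be dropped if one keeps only $Q$ and $S$.

Some limitations remain. The constants $N$ and $C$ in Theorem 4.2 are not explicit. When $\beta_f=\gamma_m=0\ne\gamma_x$, we prove uniqueness of $\eta$ only with full boundary data. Assumption A-3 is used only to ensure that $\partial_nu\not\equiv0$ on $\Gamma$, and we do not know whether that condition is necessary. Finally, $D_x$, $D_m$ and $\sigma_{m,a}$ are assumed known throughout.

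## References

[1] G. Alessandrini, *Singular solutions of elliptic equations and the determination of conductivity by boundary measurements*, J. Differential Equations 84 (1990).

[2] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957).

[3] G. Bal, *Hybrid inverse problems and redundant systems of partial differential equations*, arXiv:1210.0265.

[4] G. Bal and S. Moskow, *Local inversions in ultrasound modulated optical tomography*, arXiv:1303.5178.

[5] G. Bal and K. Ren, *Non-uniqueness result for a hybrid inverse problem*, Contemp. Math. 559 (2011).

[6] G. Bal and J. C. Schotland, *Inverse scattering and acousto-optic imaging*, Phys. Rev. Lett. 104 (2010).

[7] G. Bal and J. C. Schotland, *Ultrasound modulated bioluminescence tomography*, arXiv:1310.7659.

[8] J.-M. Bony, *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier 19 (1969).

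[9] C. Fabre and G. Lebeau, *Prolongement unique des solutions de l'équation de Stokes*, Comm. Partial Differential Equations 21 (1996).

[10] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[11] O. Yu. Imanuvilov and J.-P. Puel, *Global Carleman estimates for weak solutions of elliptic nonhomogeneous Dirichlet problems*, C. R. Acad. Sci. Paris, Ser. I 335 (2002), 33–38; full version in Int. Math. Res. Not. (2003).

[12] V. Isakov, *On uniqueness of recovery of a discontinuous conductivity coefficient*, Comm. Pure Appl. Math. 41 (1988).

[13] W. Li, Y. Yang and Y. Zhong, *A hybrid inverse problem in the fluorescence ultrasound modulated optical tomography in the diffusive regime*, arXiv:1804.01135.

[14] W. Li, Y. Yang and Y. Zhong, *Inverse transport problem in fluorescence ultrasound modulated optical tomography with angularly averaged measurements*, arXiv:1902.09638.

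[15] T. Yang and Y. Yang, *The diffusive ultrasound modulated bioluminescence tomography with partial data and uncertain optical parameters*, arXiv:2404.03124.
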